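\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\br{{\bf r}}
\def\calM{\mathcal{M}}
\def\pa{\partial}
\def\e{\epsilon}

\begin{document}

\title{Retarded power-law coupling between Fermi layers immersed in a superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two trapped two-dimensional Fermi clouds in a three-dimensional superfluid are usually taken to interact through a static Yukawa potential. We show that their dipole oscillations stay coupled far beyond its range. For large, well separated clouds, we derive a sum rule that holds at any 2D-3D scattering length and throughout the BEC-BCS crossover. It fixes the coupling through the excess superfluid density of one layer, and gives an inverse cube law at large distance. For a sharp dipole mode we obtain the beat frequency and the damping, together with a universal lower bound on their ratio. For a dilute condensate we also find the retarded coupling at short distances, to all orders in the deformation of the condensate.
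\end{abstract}

\maketitle

A force carried by a medium inherits the dynamics of that medium. Electrons in a metal can pair because the lattice responds slowly, and $^3$He atoms in superfluid $^4$He interact in part through the backflow they drive~\cite{BBP}. In such cases a static potential gives an incomplete picture, since the force also depends on how its sources move.

Quantum gases have made mediated forces directly observable~\cite{Exp,Review}. In a superfluid, the static interaction between impurities has a Yukawa form, followed by a weak $r^{-7}$ tail from two-phonon exchange~\cite{Fujii}. Frequency shifts of trapped impurities have been proposed as a probe of the static potential~\cite{Ding}. Retardation is known to matter for Bose polarons~\cite{Camacho} and for impurity pairs in one dimension~\cite{Schmidt}.

Suchet, Wu, Chevy and Bruun~\cite{Suchet} proposed to isolate a mediated force by placing two Fermi layers in a 3D gas~\cite{Nishida} and measuring the beating of their dipole oscillations. They treated the BEC limit, using ladder vertices, the exchange of one static Bogoliubov mode, and rigidly moving clouds. The resulting beat is undamped and decays exponentially with the layer distance $d$.

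In this paper we go beyond these approximations in two ways. At large $d$, we use Galilean invariance to obtain the coupling for any interaction strength and any superfluid medium. It is inertial and decays as a power law, so that it eventually dominates all static forces. The mechanism is known from the mutual added mass of spheres in an ideal fluid~\cite{Lamb} and from quasiparticle backflow~\cite{BBP,Nicolis}. The new results are its form for trapped layers of finite density, a sum rule that does not assume rigid motion, and a bound on the beat frequency. For a dilute BEC, we then calculate the coupling down to $d=0$ with the nonlinear and retarded response of the condensate. This contains the formula of Ref.~\cite{Suchet} as a limit.

\emph{The bilayer.--}
Each of the planes $z=0$ and $z=d$ holds $N_A$ identical fermions of mass $m_A$ in a harmonic trap of frequency $\omega_\perp$. The clouds have radius $R$ and density $n_A(\br)$, and are assumed to be stable and normal. They are immersed in a uniform superfluid at zero temperature, with mass density $\rho=m_Bn_B$ and sound speed $c$. The coupling constant is $g=2\pi a_{\rm eff}/\sqrt{m_Bm_r}$, where $a_{\rm eff}$ is the 2D-3D scattering length, $m_r$ is the reduced mass, and $\hbar=1$.

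Let $X_j$ be the center of mass of cloud $j$ along $x$. If cloud 1 is set oscillating with complex amplitude $A$, the amplitude of cloud 2 initially grows as $i\Delta\, tA/2$. This defines the complex beat frequency $\Delta$. When the in-phase ($+$) and out-of-phase ($-$) modes are sharp, $\Delta=\omega_--\omega_+$.

\emph{Mediated interaction for weak coupling.--}
A noninteracting cloud responds rigidly to a uniform force, so $\delta n_1=-X_1\pa_xn_A$. This perturbs the medium by $\delta n_B=g\chi_B*\delta n_1$, where $\chi_B$ is its density response function. The force on the second cloud is $g\int\pa_xn_A\,\delta n_B\,d^2r\equiv I(\omega)X_1$. No other process connects $X_1$ to $X_2$ at order $g^2$. Hence
\begin{gather}
\Delta=\frac{I(\omega_\perp)}{N_Am_A\omega_\perp},\label{Dweak}\\
I(\omega)=-g^2\!\int\! d^2r\,d^2r'\,\pa_xn_A(\br)\,\chi_B(L,\omega)\,\pa_{x'}n_A(\br'),\nonumber
\end{gather}
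with $L=|\br-\br'+d\hat{\bf z}|$. Reference~\cite{Suchet} has $I(0)$ in place of $I(\omega_\perp)$.

The difference is qualitative. For a BEC with chemical potential $\mu_B=m_Bc^2$ and healing length $\xi=1/\sqrt2m_Bc$, the Fourier transform of the Bogoliubov response is
\be
\chi_B(L,\omega)=-\frac{m_Bn_B}{\pi L}\,\frac{K^2e^{iKL}+\kappa^2e^{-\kappa L}}{K^2+\kappa^2},
\label{chiB}
\ee
where $K^2,\kappa^2=\xi^{-2}[(1+\omega^2/\mu_B^2)^{1/2}\mp1]$. The first term vanishes at $\omega=0$, but it is unscreened at any other frequency.

\emph{Mediated interaction for arbitrary coupling.--}
We now determine this unscreened term without expanding in $g$. Let $\ell$ be the largest intrinsic length of a layer and its surroundings, such as the healing length or the pair size. We let $R/\ell\to\infty$ at fixed central density, scattering lengths and $d/R$. Then $\omega_\perp\propto1/R$, and the product $kR$, with $k=\omega/c$, stays fixed. The neglected terms are estimated in the Supplemental Material.

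At long wavelengths the medium is described by its velocity potential $\phi$, with~\cite{Son}
\be
L_B=\frac\rho2\int d^3r\,\big[\dot\phi^2/c^2-(\nabla\phi)^2\big].
\label{LB}
\ee
Consider one uniform layer at rest, with a superflow of velocity ${\bf w}$ parallel to it. Its excess grand potential per unit area is
\be
\Omega_s(\mu_A,h)+\tfrac12\sigma w^2+O(w^4),
\label{defsigma}
\ee
where $h$ is the chemical potential per unit mass of the medium in the frame of the layer. This defines the excess superfluid density $\sigma$. The excess mass of the medium per unit area is $\Sigma=-\pa\Omega_s/\pa h$. Both are equilibrium quantities and include all orders in $a_{\rm eff}$. In the trap, the local-density approximation gives profiles $\sigma(r)$ and $\Sigma(r)$.

Now move the center $\e_j(t)$ of trap $j$ slowly. In the comoving frame the cloud stays in equilibrium. By Galilean invariance it sees ${\bf w}=\nabla_\perp\phi-\dot\e_j\hat{\bf x}$ and
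\be
\delta h=-(\pa_t+\dot\e_j\pa_x)\phi+\dot\e_j^2/2 .
\ee
Its Lagrangian per unit area is $m_An_A\dot\e_j^2/2+\Sigma\,\delta h-\sigma w^2/2$. Since $\Sigma$ moves with the trap, $\int\Sigma\,(\pa_t+\dot\e_j\pa_x)\phi\,d^2r$ is a total time derivative. To first order in $\phi$, what remains is
\be
L_j=\tfrac12M_0\dot\e_j^2+\dot\e_j\int d^2r\,\sigma(r)\,\pa_x\phi(\br,z_j),
\label{Lj}
\ee
where
\be
M_0=N_Am_A+\int\!\Sigma\,d^2r-Q,\qquad Q=\int\!\sigma\,d^2r .
\label{M0}
\ee
A cloud at rest has no linear coupling to phonons, which is why a static calculation misses the effect.

Equations (\ref{LB}) and (\ref{Lj}) give
\[
-\rho(\nabla^2+k^2)\phi=-\sum_j\dot\e_j\,\pa_x\sigma\,\delta(z-z_j).
\]
We insert the outgoing solution into the momenta $\pa L_i/\pa\dot\e_i=\sum_jM_{ij}\dot\e_j$. This yields $M_{11}=M_0+\calM(0,\omega)$ and $M_{12}=\calM(d,\omega)$, with
\begin{align}
\calM(d,\omega)&=\frac1\rho\int d^2r\,d^2r'\,\pa_x\sigma(r)\frac{e^{ikL}}{4\pi L}\pa_{x'}\sigma(r')\nonumber\\
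&=\frac{1}{8\pi\rho}\int_0^\infty dq\,q^3\,\tilde\sigma(q)^2\,\frac{e^{-\kappa_qd}}{\kappa_q}.
\label{M}
\end{align}
Here $\tilde\sigma$ is the 2D Fourier transform of $\sigma$, and $\kappa_q=\sqrt{q^2-k^2}$, which equals $-i\sqrt{k^2-q^2}$ for $q<k$.

\emph{Coupled dipole oscillations.--}
At strong coupling a cloud need not oscillate rigidly, and its dipole line may have several components. We first give a result that allows for this. Displace the traps by $\e_1=\pm\e_2$, let the system relax, and suddenly move them back. The subsequent motion is
\be
X_1(t)=X_1(0)\int_0^\infty d\nu\,P_\pm(\nu)\cos\nu t,
\ee
which defines normalized spectra $P_\pm$. By linear response theory, oscillating traps produce
\be
\frac{X_1}{\e_1}=\int\! d\nu\,\frac{\nu^2P_\pm(\nu)}{\nu^2-\omega^2}=1+\omega^2\langle\nu^{-2}\rangle_\pm+\dots
\label{spec}
\ee
The force exerted by trap $i$ is exactly $N_Am_A\omega_\perp^2(\e_i-X_i)$. For $\omega\to0$ the motion is adiabatic, and this force equals $\sum_jM_{ij}\ddot\e_j$. Comparison with (\ref{spec}) gives $\langle\nu^{-2}\rangle_\pm=(M_{11}\pm M_{12})/N_Am_A\omega_\perp^2$, and therefore
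\be
\langle\nu^{-2}\rangle_+-\langle\nu^{-2}\rangle_-=\frac{2\calM(d,0)}{N_Am_A\omega_\perp^2}.
\label{sumrule}
\ee
This sum rule is asymptotically exact for $R/\ell\to\infty$, for any $a_{\rm eff}$ and any superfluid medium. Its right side is positive unless $\sigma$ vanishes identically. For $d\gg R$,
\be
\calM(d,0)=\frac{Q^2}{4\pi\rho d^3}.
\label{far}
\ee
By (\ref{M0}), $Q$ follows from two measurements on a single layer: the excess mass of the medium, and the moment $\langle\nu^{-2}\rangle\simeq M_0/N_Am_A\omega_\perp^2$ of the dipole line.

Suppose next that one layer has a sharp dipole mode of frequency $\omega_0$. By this we mean that its nonradiative width is much smaller than $|\Delta|$, and that its distance from other modes is much larger. Symmetry then forces the mode to couple to $\phi$ as in (\ref{Lj}), with a mode mass $M$ and a radial profile $\sigma(r)$ supported in the cloud (Supplemental Material). For a rigid mode these are $M_0$ and the equilibrium profile. The normal modes obey
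\[
M(\omega^2-\omega_0^2)+\omega^2[\calM(0,\omega)\pm\calM(d,\omega)]=0.
\]
Since $\calM/M\propto1/R$, we can solve this to first order. Absorbing ${\rm Re}\,\calM(0,\omega_0)$ into $\omega_0$, we find
\begin{gather}
\omega_\pm=\omega_0-i\gamma\mp\Delta/2,\nonumber\\
\Delta=\frac{\omega_0}{M}\calM(d,\omega_0),\qquad\gamma=\frac{\omega_0}{2M}{\rm Im}\,\calM(0,\omega_0).
\label{main}
\end{gather}
Here $\gamma$ is the rate at which a single layer loses amplitude by emitting phonons. Equations (\ref{M}), (\ref{sumrule}) and (\ref{main}) are our main result.

\emph{Deformed condensate.--}
For a dilute BEC we can also treat short distances and trap frequencies above $\mu_B$. When $k_F|a_{\rm eff}|\ll1$, with $k_F$ the Fermi momentum of a layer, the bosons feel a potential $\lambda(r)\delta(z-z_j)$ with $\lambda=gn_A$. The Gross-Pitaevskii (GP) equation for one layer gives the density $n_B\tau^2$ in its plane, where
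\be
\tau=\sqrt{1+\eta^2}-\eta,\qquad\eta=\lambda/2c .
\label{tau}
\ee
Single-phonon exchange therefore requires $|\eta|\ll1$. Since $\eta\sim(k_Fa_{\rm eff})(k_F\xi)$, this can fail while the two-body scattering is still weak.

The derivation of (\ref{Dweak}) only needs the back-action on the fermions to be small, $m_Ag^2|\chi|\ll1$, where $\chi$ denotes the planar responses defined below. It therefore holds for any $\eta$ if $\chi_B$ is calculated in the deformed condensate. For wide clouds, with $R\gg\xi,1/K$ and $d\ll KR^2$, the response is local in the plane:
\be
\Delta=-\frac{1}{N_Am_A\omega_\perp}\int d^2r\,(\pa_x\lambda)^2\,\chi_{12}\big(\omega_\perp;\lambda(r)\big).
\label{DGP}
\ee
Here $\chi_{ij}=\delta n_B(z_i)/\delta\lambda_j$ refers to two uniform layers. In the Supplemental Material we obtain it by quadratures for all $d$, $\lambda$ and $\omega$.

For $\kappa d\ll1$ and $m_B|\lambda|d\ll1$, the layers act as a single layer with $\eta=gn_A/c$. Then $\chi_{12}$ reduces to the elementary function
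\be
\chi_0=-\frac{n_B}{c}\,\frac{\tau^2}{W}\,\frac{W^2+CW+1}{W^2+CW+1+2\eta^2},
\label{chi0}
\ee
where $W=\sqrt{1-i\omega/\mu_B}$ and $C=2\sqrt{1+\eta^2}$. The Yukawa value $-n_B/c$ is the limit $\eta\to0$, $\omega\to0$.

One may also insert the ladder potential $\bar\Omega(r)$ of Ref.~\cite{Suchet} for $\lambda$, although this is not controlled near resonance. In the same double limit, (\ref{DGP}) then reproduces the shift found there, for wide clouds and to first order in the shift.

\emph{Results.--}
In three regimes, (\ref{main}) relates $\Delta$ to $\gamma$ without any microscopic parameter. We set $k=\omega_0/c$. For $kR\ll1$ we have $\gamma=\omega_0Q^2k^3/24\pi\rho M$, and distant clouds obey
\be
\Delta=6\gamma\,\frac{(1-ikd)\,e^{ikd}}{(kd)^3},\qquad d\gg R .
\ee
This is an acoustic counterpart of the cooperative shift and decay of two atoms~\cite{Lehmberg}. For $kd\ll1$, the radiative damping is $2\gamma$ for the in-phase mode and only $\gamma(kd)^2/10$ for the out-of-phase mode.

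For nearby clouds, we prove in the Supplemental Material that every profile $\sigma$ gives
\be
\frac{{\rm Re}\,\Delta}{\gamma}\ge\frac{9\pi}{2}\left(\frac{c}{\omega_0R}\right)^3,\qquad\ell\ll d\ll R\ll1/k .
\label{bound}
\ee
Phonon emission thus cannot wash out the beats in this regime, however strong the interaction.

For $kR\gg1$ and $d\ll kR^2$, we can set $\kappa_q=-ik$ in (\ref{M}), which gives
\be
\Delta=2i\gamma\,e^{ikd}.
\ee
Here the magnitude of the coupling does not decrease with $d$ at all.

The profile $\sigma$ is explicit in several limits. Dilute polarons of mass $m^*$, each binding $\delta N$ excess particles of the medium, have
\be
\sigma=n_A(m_A-m^*+m_B\,\delta N)
\ee
at any $a_{\rm eff}$, by (\ref{M0}). If the fermions act as a mean-field potential, a parallel flow only changes $h$ to $h-w^2/2$, so that $\sigma=\Sigma$. The dipole mode is then rigid~\cite{Dobson}, with $\omega_0\simeq\omega_\perp$ and $M=N_Am_A$. In this case $\sigma=-gn_An_B/c^2$ to first order in $g$ for any medium, and $\sigma=2n_B(\tau-1)/c$ to all orders in $\eta$ for a dilute BEC.

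These expressions allow two checks of the effective theory. For $\omega\ll\mu_B$, the first term of (\ref{chiB}) reproduces (\ref{main}) at order $g^2$. In addition, the microscopic response (\ref{chi0}) reproduces $\gamma$ to all orders in $\eta$ (Supplemental Material).

A parabolic profile has $\tilde\sigma=8QJ_2(qR)/(qR)^2$. In the regime of (\ref{bound}), $\int_0^\infty J_2^2(u)\,du/u^2=4/15\pi$ then gives
\be
\frac{\Delta}{\omega_0}=\frac{32}{15\pi^2}\,\frac{Q^2}{\rho MR^3}.
\ee
The corresponding $\Delta/\gamma$ exceeds the bound by only 15\%.

Finally, we revisit the example of Ref.~\cite{Suchet}. It has 1000 $^{40}$K atoms per layer in a BEC of $^6$Li dimers, with $\omega_\perp=2\pi\times380$~Hz, $\xi=2.7\,\mu$m and $d=0.4\,\mu$m. These values give $\omega_\perp/\mu_B\simeq6.6$, and $\eta\simeq13\,k_Fa_{\rm eff}$ for each layer at its center. The static approximation is therefore not accurate, and the linear one requires $k_F|a_{\rm eff}|\ll0.1$. For wide clouds at weak coupling, (\ref{chiB}) gives
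\be
\frac{\Delta}{\Delta_{\rm static}}=\frac{\sqrt2}{\xi}\,e^{\sqrt2d/\xi}\,\frac{iKe^{iKd}+\kappa e^{-\kappa d}}{K^2+\kappa^2}\simeq0.13+0.29\,i .
\ee
The beat is several times slower than the static prediction, and the coupling is mostly dissipative. On the other hand, its propagating part has a modulus of about a quarter of the static value at $d=0$, and it persists for $d\gg\xi$. These numbers are indicative, since $KR\simeq7$; the full finite-size result is (\ref{Dweak}).

\emph{Conclusions.--}
Oscillating layers in a superfluid are coupled by the flow they generate, over distances set by the cloud size and the phonon wavelength. At large separation this coupling is fixed by single-layer properties, for any interaction strength and across the BEC-BCS crossover. For a dilute condensate we have also obtained it at short distances, beyond linear and static response. The relations between $\Delta$ and $\gamma$ can be tested without a fit by comparing one layer with two.

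Two problems remain open. We have not computed $\sigma$ microscopically for a dense layer at resonance, although it can be obtained from an equilibrium calculation. We also have no controlled result for resonant layers at $d\lesssim\ell$.

\onecolumngrid
\clearpage
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Accuracy of the effective theory}

In the limit of the main text, $M_0\propto R^2$ and $\calM\propto R$, so $\Delta/\omega_0\propto1/R$. The length $\ell$ is understood to include $1/k_F$, $|\sigma|/\rho$, and the length that relates the phase drop across a layer to the flow through it. Three kinds of terms were omitted.

(i) Terms of $L_j$ that are quadratic in $\phi$ rescatter the exchanged phonon. They have the same number of derivatives as (\ref{LB}) but act on a thickness $\ell$ instead of $R$. They change $\calM$ by a relative amount of order $\ell/R$.

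(ii) Phonon dispersion and gradient corrections to (\ref{defsigma}) carry further powers of $\ell/R$. The local-density approximation fails in a rim whose width is a vanishing fraction of $R$. At fixed $d/R$ the kernel in (\ref{M}) is smooth, so the relative contribution of the rim also vanishes.

(iii) Static forces are either exponentially small in $d/\ell$ or arise from the exchange of at least two phonons. Two-phonon exchange uses one vertex of type (i) in each layer. It gives an energy per unit area of order $c\ell^2/d^5$, in agreement with the $r^{-7}$ law~\cite{Fujii}, and contributes $O(R^{-5})$ to $\Delta/\omega_0$.

Corrections involving only one layer cancel in (\ref{sumrule}) and in $\omega_--\omega_+$.

The adiabatic step leading to (\ref{sumrule}) requires that a cloud has no zero-frequency excitation of angular momentum one. In a nearly harmonic well these excitations lie near odd multiples of the oscillator frequency. The phonon continuum is harmless: ${\rm Im}\,\calM\propto\omega^3$ implies $P_\pm\propto\nu^4$ at small $\nu$, so $\langle\nu^{-2}\rangle_\pm$ is finite.

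We next justify the form of the coupling used in (\ref{main}). Let $\e$ be the amplitude of a dipole mode polarized along $x$, with Lagrangian $M(\dot\e^2-\omega_0^2\e^2)/2$. Number conservation implies that only derivatives of $\phi$ appear. The mode is even under reflection in its plane, which excludes $\pa_z\phi$, and $\phi$ is odd under time reversal. The leading couplings are therefore
\be
\e\int d^2r\,\alpha(\br)\,\dot\phi+\dot\e\int d^2r\,{\bm\beta}(\br)\cdot\nabla_\perp\phi ,
\ee
where $\alpha$ and $\bm\beta$ are real and supported in the cloud. After integration by parts this is $\dot\e\int S\phi\,d^2r$, with $S=-\alpha-\nabla_\perp\cdot\bm\beta$. Rotational symmetry gives $S=S_1(r)\cos\theta$. Defining $\sigma(r)=\int_r^RS_1(r')dr'$, we have $S=-\pa_x\sigma$, and the coupling takes the form (\ref{Lj}). No assumption about the shape of the mode was needed.

\section{Lower bound on the beat frequency}

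Define the positive form
\be
(u,v)=\int\frac{d^2q}{(2\pi)^2}\,q\,\tilde u(q)\tilde v(q).
\ee
For $d/R\to0$ and $kR\to0$, Eq.~(\ref{M}) gives $\calM=(\sigma,\sigma)/4\rho$. Let $u=\sqrt{R^2-r^2}$ inside the cloud and $u=0$ outside, so that $\tilde u=2\pi R^2j_1(qR)/q$. For $r<R$, the inverse transform of $q\tilde u$ is the classical integral~\cite{Getoor}
\be
\int_0^\infty dx\left(\frac{\sin x}{x}-\cos x\right)J_0(xr/R)=\frac\pi2 .
\ee
Since $\sigma$ and $u$ vanish for $r>R$, we get $(\sigma,u)=\pi Q/2$ and $(u,u)=\pi^2R^3/3$. The Cauchy-Schwarz inequality then gives
\be
\calM\ge\frac{(\sigma,u)^2}{4\rho\,(u,u)}=\frac{3Q^2}{16\rho R^3}.
\ee
Only $q<k$ contributes to the imaginary part of (\ref{M}). For $kR\ll1$ it is
\be
{\rm Im}\,\calM(0,\omega_0)=\frac{Q^2}{8\pi\rho}\int_0^k\frac{q^3\,dq}{\sqrt{k^2-q^2}}=\frac{Q^2k^3}{12\pi\rho}.
\ee
Inserting both into (\ref{main}) proves (\ref{bound}). Equality holds for $\sigma\propto u$, so the constant is optimal among profiles of radius $R$.

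\section{Response of the deformed condensate}

We use units $m_B=c=n_B=1$ and place the layers at $z=\pm d/2$. The static problem is the same as for two impurities in one dimension~\cite{Static}. The real GP solution $\psi$, with $n=\psi^2$, obeys $\psi''=2(n-1)\psi$, and $\psi'$ jumps by $2\lambda\psi$ at each layer. For $z>d/2$ we have $\psi'=1-\psi^2$. Between the layers,
\be
\psi'^2=(n-1)^2-D,\qquad D=4\lambda\tau(1-\tau^2-\lambda\tau),
\label{bg}
\ee
where $\tau=\psi(d/2)$ and the value of $D$ follows from the jump. The density at the midplane is $n_m=1-{\rm sgn}(\lambda)\sqrt D$. The value of $\tau$ lies between those of (\ref{tau}) for strengths $\lambda$ and $2\lambda$, and is fixed by
\be
\frac d2=\left|\int_{\sqrt{n_m}}^{\tau}\frac{d\psi}{\sqrt{(\psi^2-1)^2-D}}\right| .
\ee

Write the perturbation as $ue^{-i\omega t}+v^*e^{i\omega t}$, and set $a=u+v$ and $f=u-v$. Then $\delta n=\psi a$, and the Bogoliubov equations are
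\be
\omega a=-\tfrac12f''+(n-1)f,\qquad\omega f=-\tfrac12a''+(3n-1)a .
\label{BdG}
\ee
A modulation $\delta\lambda\,e^{-i\omega t}+{\rm c.c.}$ of a layer imposes the jumps
\be
[f']=2\lambda f,\qquad[a']=2\lambda a+4\tau\,\delta\lambda .
\label{jump}
\ee
Equations (\ref{BdG}) are known to be solvable on soliton and elliptic backgrounds~\cite{Exact}. We give a convenient form of the solution, based on Hermite's treatment of the Lam\'e equation~\cite{WW}, and verify it directly.

Let $s$ be a root of $s^4/4+s^2+D=\omega^2$. Set $y=-\omega/s$, $b=y(y^2-1-s^2/2)$ and $G=n-y^2$. We claim that
\be
f_s=\sqrt G\,\exp\int_0^z\left(y+\frac bG\right)dz',\qquad a_s=\frac{f_s'}{s}
\label{sol}
\ee
solves (\ref{BdG}). By (\ref{bg}), $n'^2=4\Pi(n)$ with $\Pi(n)=n[(n-1)^2-D]$, and the equation for $s$ implies $b^2=\Pi(y^2)$. For $F=e^{-yz}f_s$, expanding the cubic $\Pi$ about $n$ gives
\be
\frac{F''}{F}=\frac{G\,\Pi'(n)-\Pi(n)+b^2}{G^2}=2n-2+y^2 .
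\ee
Thus $f_s''=2yf_s'+2(n-1)f_s$, which is the first equation of (\ref{BdG}). Differentiating it once more, we find
\be
s\left[-\tfrac12a_s''+(3n-1)a_s\right]=2Gf_s'-[n'+2y(n-1)]f_s=2[b-y(y^2-1)]f_s=s\,\omega f_s ,
\ee
which is the second. For large $|\omega|$ the four roots give four distinct plane waves. The solutions are therefore independent for generic $\omega$, and the physical response follows by continuation from ${\rm Im}\,\omega>0$.

For $z>d/2$ we have $D=0$. Up to normalization, the outgoing and the decaying solutions are
\be
f=e^{Yz}\left(\psi-\frac Y2\right),\qquad a=-\frac{Y}{2\omega}e^{Yz}\left(1-\psi^2+Y\psi-\frac{Y^2}{2}\right),
\label{out}
\ee
with $Y_1=iK$ and $Y_2=-\kappa$. Let $V_{\rm out}$ be the $2\times2$ matrix whose columns are these two vectors $(a,f)^T$. Between the layers, choose roots $s_1,s_2$ with $s_1^2\ne s_2^2$, and let $V_\pm$ have the columns $(a_s,f_s)^T(z)\pm(a_s,f_s)^T(-z)$. For each of the three matrices, define $\Lambda=V'V^{-1}$ at $z=d/2$. Applying (\ref{jump}) to the modulations $\delta\lambda_1=\pm\delta\lambda_2$ gives
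\be
\chi_{11}\pm\chi_{12}=4\tau^2\left[(\Lambda_{\rm out}-\Lambda_\pm-2\lambda)^{-1}\right]_{11}.
\label{chigen}
\ee
This determines the kernel of (\ref{DGP}) for all $d$, $\lambda$ and $\omega$.

For $d\to0$ the odd response vanishes, and $\chi_{12}$ becomes the response $\chi_0$ of a single layer of twice the strength. We now let $\lambda$ denote the strength of that layer. Then $\lambda=1/\tau-\tau=2\eta$ and $C=\tau+1/\tau$. The boundary conditions at $z=0^+$ are $f'=\lambda f$ and $a'=\lambda a+2\tau\delta\lambda$. After dividing each solution (\ref{out}) by $Y/2$, we have
\be
f'-\lambda f=C-Y,\qquad-\omega a=p_1(Y),\qquad-\omega(a'-\lambda a)=p_2(Y),
\ee
where $p_1=1-\tau^2+\tau Y-Y^2/2$ and $p_2=(Y-\lambda)p_1+(1-\tau^2)(Y-2\tau)$. The condition on $f$ selects the combination
\be
\langle p\rangle=\frac{(Y_2-C)\,p(Y_1)-(Y_1-C)\,p(Y_2)}{Y_2-Y_1}.
\ee
Using $Y_1+Y_2=-2W$ and $Y_1Y_2=2(W^2-1)$, we obtain $\langle1\rangle=1$, $\langle Y\rangle=C$, $\langle Y^2\rangle=2-2CW-2W^2$ and $\langle Y^3\rangle=2C(W^2+1)+4W(W^2-1)$. It follows that
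\be
\langle p_1\rangle=W^2+CW+1,\qquad\langle p_2\rangle=-2W(W^2+CW+1+2\eta^2).
\ee
Then $\chi_0=2\tau^2\langle p_1\rangle/\langle p_2\rangle$, which is (\ref{chi0}).

At low frequency this gives
\be
\chi_0=-\frac{2\tau^2}{C}\left(1+\frac{i\omega}{C}+\dots\right).
\ee
The first term equals $d\tau^2/d\lambda$, as it must. For the second, Eq.~(\ref{M}) with $kR\gg1$ predicts ${\rm Im}\,\chi_0=-\omega(d\sigma/d\lambda)^2/2$. Here $\sigma=\int(n-1)\,dz=2(\tau-1)$, so $d\sigma/d\lambda=-2\tau/C$ and the prediction is $-2\tau^2\omega/C^2$. The microscopic and effective theories thus agree for every $\eta$.

\begin{thebibliography}{99}
\bibitem{BBP} J. Bardeen, G. Baym, and D. Pines, Phys. Rev. {\bf 156}, 207 (1967).
\bibitem{Exp} B. J. DeSalvo, K. Patel, G. Cai, and C. Chin, Nature {\bf 568}, 61 (2019); H. Edri \emph{et al.}, Phys. Rev. Lett. {\bf 124}, 163401 (2020); C. Baroni \emph{et al.}, Nat. Phys. {\bf 20}, 68 (2024).
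\bibitem{Review} R. Paredes, G. M. Bruun, and A. Camacho-Guardian, arXiv:2406.13795.
\bibitem{Fujii} K. Fujii, M. Hongo, and T. Enss, Phys. Rev. Lett. {\bf 129}, 233401 (2022).
\bibitem{Ding} S. Ding, M. Drewsen, J. J. Arlt, and G. M. Bruun, Phys. Rev. Lett. {\bf 129}, 153401 (2022).
\bibitem{Camacho} A. Camacho-Guardian and G. M. Bruun, Phys. Rev. X {\bf 8}, 031042 (2018). For radiation by moving impurities see J. Suzuki, arXiv:gr-qc/0504141.
\bibitem{Schmidt} T. L. Schmidt \emph{et al.}, arXiv:1809.06889.
\bibitem{Suchet} D. Suchet, Z. Wu, F. Chevy, and G. M. Bruun, Phys. Rev. A {\bf 95}, 043643 (2017); arXiv:1702.08129.
\bibitem{Nishida} Y. Nishida, Phys. Rev. A {\bf 82}, 011605 (2010).
\bibitem{Lamb} H. Lamb, \emph{Hydrodynamics}, 6th ed. (Cambridge University Press, 1932).
\bibitem{Nicolis} A. Nicolis and R. Penco, arXiv:1705.08914.
\bibitem{Son} D. T. Son and M. Wingate, Ann. Phys. {\bf 321}, 197 (2006).
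\bibitem{Lehmberg} R. H. Lehmberg, Phys. Rev. A {\bf 2}, 883 (1970).
\bibitem{Dobson} J. F. Dobson, Phys. Rev. Lett. {\bf 73}, 2244 (1994). The harmonic potential theorem states that a harmonically trapped system with translation-invariant interactions responds to a uniform force by a rigid displacement. We apply it to the static induced interaction within one layer.
\bibitem{Getoor} R. K. Getoor, Trans. Am. Math. Soc. {\bf 101}, 75 (1961).
\bibitem{Static} B. Reichert, Z. Ristivojevic, and A. Petkovi\'c, New J. Phys. {\bf 21}, 053024 (2019); M. Will, G. E. Astrakharchik, and M. Fleischhauer, Phys. Rev. Lett. {\bf 127}, 103401 (2021).
\bibitem{Exact} D. L. Kovrizhin, Phys. Lett. A {\bf 287}, 392 (2001); N. Bottman, B. Deconinck, and M. Nivala, J. Phys. A {\bf 44}, 285201 (2011). For an application to a single impurity see A. Petkovi\'c, arXiv:2106.11834.
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chap.~23.
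\end{thebibliography}

\end{document}
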